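\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}{Definition}[section]

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\operatorname{Leb}}

\title{Salem numbers and the non-prevalence of matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if $\beta$ is a Salem number of degree at least $6$, such as
Lehmer's number, then the map $x\mapsto\beta x+\alpha \pmod 1$ has no matching
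for a set of $\alpha$ of positive measure. This answers a question of Bruin,
Carminati and Kalle in these degrees, and implies that matching can be
prevalent only for Pisot and quartic Salem slopes. The proof shows that the
Galois conjugates of the gap between the two critical orbits diffuse in a
space of dimension $\deg\beta-2$.
\end{abstract}

\section{Introduction}

In a family of one-dimensional maps, the parameters governed by a finite
combinatorial pattern tend to form an open set, and one wants to know how much
room they leave. For maps with a discontinuity the natural pattern is
\emph{matching}: the two one-sided orbits of the discontinuity meet. Carminati
and Tiozzo \cite{CT}, and independently Kraaikamp, Schmidt and Steiner
\cite{KSS}, proved the conjecture of Nakada and Natsui \cite{NN} that
$\alpha$-continued fractions match for almost every $\alpha$. The same holds
for other families of continued fractions \cite{CIT,CKS}.

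This paper is about the limits of that phenomenon. We work with the
\emph{generalised $\beta$-transformations}
$$T_\alpha(x)=\beta x+\alpha \pmod 1,\qquad \alpha\in[0,1],$$
where the slope $\beta>1$ is fixed. The map $T_\alpha$ \emph{matches} if
\begin{equation}\label{match}
d_n(\alpha):=T_\alpha^n(1)-T_\alpha^n(0)=0\quad\text{for some }n,
\end{equation}
and matching is \emph{prevalent} if this happens for almost every $\alpha$.
(Reading $T^n_\alpha(1)$ as a left limit affects only countably many
$\alpha$.)

Bruin, Carminati and Kalle \cite{BCK} noted that \eqref{match} forces $\beta$
to be an algebraic integer. They proved prevalence for quadratic Pisot numbers
and studied the tribonacci number; see also \cite{SLD}. They found matching
for some Salem slopes as well, among them Lehmer's number, which has degree
$10$, and left open the

\begin{question}
Is matching prevalent for Salem slopes, and in particular for Lehmer's number?
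\end{question}

Recall that a Salem number is an algebraic integer $\beta>1$ whose other
conjugates lie in the closed unit disk, at least one of them on the boundary.
Its degree is even and at least $4$. Our main result is the

\begin{theorem}\label{first}
Let $\beta$ be a Salem number of degree at least $6$. Then the set of $\alpha$
for which $T_\alpha$ does not match has positive Lebesgue measure.
\end{theorem}

\begin{corollary}\label{classif}
If matching is prevalent for the slope $\beta$, then $\beta$ is a Pisot number
or a Salem number of degree $4$.
\end{corollary}

The degree enters in the same way as the dimension does in P\'olya's theorem
on random walks:

\begin{enumerate}
\item A Salem number has $m=\deg\beta-2$ conjugates of modulus one, say
$\lambda_1,\dots,\lambda_{m/2}$ and their complex conjugates. They define an
embedding
$$\sigma:\QQ(\beta)\to V:=\CC^{m/2}\cong\RR^m,\qquad
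\sigma(\beta)=\Lambda:=(\lambda_1,\dots,\lambda_{m/2}).$$
\item The gap $d_n$ belongs to $\ZZ[\beta]$. At each step the point
$\sigma(d_n)$ is rotated by $\Lambda$ and then moved by a bounded amount.
Matching means that it hits the origin.
\end{enumerate}

In section \ref{walk} we prove that, far from the origin, this motion is a
martingale up to a small correction, with a covariance that is asymptotically
constant and nondegenerate (proposition \ref{diffusion}). For $m\geq4$ it is
therefore transient.

Section \ref{appl} carries this over to parameter space. A \emph{parameter
atom} of order $n\geq1$ is a maximal interval $\omega$ on which the first $n$
digits of $0$ and of $1$ are constant. We put
$\ell(\omega):=\frac{\beta^n-1}{\beta-1}|\omega|$.

\begin{theorem}\label{second}
Let $\beta$ be a Salem number of degree at least $6$. There is $C>0$ with the
following property. Let $\omega$ be a parameter atom of order $n$ on which
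$|\sigma(d_n)|=R>0$, and suppose $\ell(\omega)\geq R^{-3}$. Then
$|\sigma(d_k(\alpha))|\to\infty$ for all $\alpha\in\omega$ outside a set of
measure at most $C|\omega|/R$.
\end{theorem}

To deduce theorem \ref{first} one must still exclude that every orbit matches
before it gets far from the origin. We do so by showing that the embedding
$\sigma$ would then be continuous on $\ZZ[\beta]\subset\RR$. Section
\ref{tech} contains two technical lemmas on martingales, and the appendix
collects what we need about transfer operators.

We do not settle the quartic case. Proposition \ref{diffusion} holds there
too, but $m=2$ is the critical dimension and our error term is too large to
decide between recurrence and transience. Pisot slopes are not treated here.

\vspace{0.3cm}
The idea of modelling the unimodular conjugates of an orbit by a random walk
is due to Boyd \cite{Boyd}, who used it as a heuristic for the
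$\beta$-expansion of $1$. The obstacle to a proof in our setting is that the
two critical orbits are driven by the same parameter, so no independence is
given. We regard the gap as a balanced walk in an environment determined by
the arithmetic of $\beta$, and control where it spends its time by a maximum
principle, as Lawler \cite{Lawler} did for random environments. Lemma
\ref{abp} is a discrete form of Krylov's estimate \cite{Krylov} (compare
\cite{KT}). The martingale of slopes is a device familiar from Makarov's work
\cite{Makarov}, and the transience criterion goes back to Lamperti
\cite{Lamperti}.

\section{A random walk on $\ZZ[\beta]$}\label{walk}

We write $T=T_\alpha$, $a(x):=\lfloor\beta x+\alpha\rfloor$ and
$a_j(x):=a(T^jx)$. The string $(a_0(x),\dots,a_{n-1}(x))$ is the
\emph{itinerary} of length $n$. Unless otherwise stated, the constants in
$\lesssim$ and $O(\cdot)$ depend only on $\beta$; they never depend on
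$\alpha$.

\subsection{Segments}

In this subsection $\beta>1$ is arbitrary.

\begin{definition}
A \emph{segment} is a pair $(J,d)$, where $J\subseteq[0,1]$ is a nondegenerate
closed interval, $d\in\RR$, and $J-d\subseteq[0,1]$. Its \emph{length} is
$|J|$.
\end{definition}

Given a segment, choose $x$ uniformly in $J$ and put $y:=x-d$. The two
itineraries of length $n$ of $x$ and $y$ cut $J$ into intervals of length at
most $\beta^{-n}$, the \emph{atoms} of order $n$. Let $I_n$ be the atom
containing $x$, and put
$$J_n:=\overline{T^nI_n},\qquad \ell_n:=|J_n|,\qquad d_n:=T^nx-T^ny.$$
Given $I_n$, the point $T^nx$ is uniform in $J_n$. So $(J_n,d_n)$ is a Markov
chain of segments, and
\begin{equation}\label{rec}
d_{n+1}=\beta d_n-(a_n(x)-a_n(y)).
\end{equation}

\begin{lemma}\label{complexity}
For every $s$ there is $\epsilon_s>0$ such that the points $(x,\alpha)$ of any
square of side $\epsilon_s$ have at most $2s+2$ itineraries of length $s$.
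\end{lemma}

\begin{proof}
By compactness it is enough to consider a small neighbourhood of a point
$(x_0,\alpha_0)$. Suppose $\alpha\geq\alpha_0$. Compare the orbit of $x$ with
the $T_{\alpha_0}$-orbit of $x_0$, the latter computed with remainders in
$(0,1]$. Their digits can differ for the first time only at a step where the
second orbit lands on $1$ and the first lands near $0$. From then on, the
orbit of $x$ is close to the $T_{\alpha_0}$-orbit of $0$ and weakly to its
right, so it has the same digits as that orbit. Thus the itinerary is
determined by the time of the first difference, which leaves $s+1$
possibilities. For $\alpha\leq\alpha_0$ exchange left and right.
\end{proof}

\begin{lemma}\label{growth}
A segment of length $\ell$ has $O(\beta^n\ell+\beta^{n/2})$ atoms of order
$n$. Hence
\begin{equation}\label{short}
\PP(\ell_n<\epsilon)\lesssim\epsilon\,(1+\beta^{-n/2}/\ell).
\end{equation}
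\end{lemma}

\begin{proof}
Let $N_n$ be the number of atoms. Their images have total length
$\beta^n\ell$. Cutting the images into pieces of length at most $\epsilon_s$
gives
$$N_{n+s}\leq(2s+2)^2\,(N_n+\beta^n\ell/\epsilon_s).$$
Choose $s$ with $(2s+2)^2\leq\beta^{s/2}$ and iterate. An atom with
$\ell_n<\epsilon$ has probability less than $\epsilon\beta^{-n}/\ell$, which
gives \eqref{short}.
\end{proof}

We fix $\ell_*>0$ such that $\PP(\ell_n\geq\ell_*)\geq1/2$ whenever
$\beta^{n/2}\ell\geq1$.

Let $\LL f(x):=\beta^{-1}\sum_{Tx'=x}f(x')$ be the transfer operator, and let
$\|f\|$ be the total variation of $f$ extended by zero to $\RR$. We write
$G_\lambda:=(\lambda-\LL)^{-1}$. The following is proved in the appendix.

\begin{lemma}\label{resolvent}
We have $\|\LL^nf\|\lesssim\beta^{-n/2}\|f\|+\|f\|_1$. If $|\lambda|=1$ and
$\lambda$ is not a root of unity, then $G_\lambda$ exists and, with constants
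depending on $\lambda$,
\begin{gather}
\|G_\lambda f\|\lesssim\|f\|,\qquad
\|G_\lambda f\|_1\lesssim(n+1)\|f\|_1+\beta^{-n/2}\|f\|
\quad\forall n\geq0,\label{logbound}\\
\|(G_{\lambda,\alpha}-G_{\lambda,\alpha'})f\|_1
\lesssim|\alpha-\alpha'|^{1/2}\|f\|.\label{holder}
\end{gather}
\end{lemma}

\subsection{The martingale}

For the rest of this section $\beta$ is a Salem number of any degree. Its
conjugates are $\beta$, $1/\beta$ and the $m$ unimodular ones. None of the
latter is a root of unity. Neither is a product $\lambda\mu$ of two of them,
unless $\lambda\mu=1$: to see this, apply an automorphism sending $\lambda$ to
$\beta$. We let $\Lambda$ act on $V$ by componentwise multiplication, which is
an isometry, and we write $e\cdot z$ for the real scalar product.

Let $d^*$ be the image of $d$ under $\beta\mapsto1/\beta$, and set
$$\DD:=\{d\in\ZZ[\beta]:\ |d|\leq1,\ |d^*|\leq\beta(\beta+1)/(\beta-1)\}.$$
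Then $1\in\DD$, and by \eqref{rec} $d\in\DD$ implies $d_n\in\DD$. A nonzero
algebraic integer has norm at least $1$ in modulus. Hence, for distinct
$d,d'\in\DD$ and for $\theta\in\QQ(\beta)\setminus\{d\}$,
\begin{equation}\label{liouville}
|d-d'|\gtrsim|\sigma(d)-\sigma(d')|^{-m},\qquad
|d-\theta|\geq c_\theta\,(1+|\sigma(d)|)^{-m}.
\end{equation}

Define the following $V$-valued quantities, one component for each
$\lambda_i$:
$$S_n(x):=\sum_{j<n}\Lambda^{-j-1}a_j(x),\qquad
\Phi(x):=\int a\,G_\Lambda\one_{[0,x]},\qquad
u(I):=\frac1{|I|}\int a\,G_\Lambda\one_I .$$
Thus $u(I)$ is the slope of the chord of $\Phi$ over the interval $I$, and it
plays the role of the mean of $S_\infty$ on $I$. By lemma \ref{resolvent},
$|u(I)|\lesssim\log(2/|I|)$, and $\Phi$ is $\frac12$-H\"older in
$(\alpha,x)$. If the itinerary of length $n$ is constant on $I$, the identity
$G_\Lambda=\sum_{j<n}\Lambda^{-j-1}\LL^j+\Lambda^{-n}G_\Lambda\LL^n$ gives
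\begin{equation}\label{selfsim}
u(I)=S_n|_I+\Lambda^{-n}u(T^nI).
\end{equation}

For a segment $(J,d)$, put $F_d(x):=\Phi(x)-\Phi(x-d)$, and let
$U(I,d):=u(I)-u(I-d)$ be the slope of its chord over $I$. Slopes along a
refining sequence of partitions form a martingale, so
$$M_n:=U(I_n,d)-U(J,d)$$
is one. By \eqref{selfsim},
\begin{equation}\label{mart}
M_n=S_n(x)-S_n(y)+\Lambda^{-n}U(J_n,d_n)-U(J,d).
\end{equation}
Given $I_n$, the process $\Lambda^n(M_{n+k}-M_n)$ is the martingale of the
segment $(J_n,d_n)$. If $d\in\DD$, then \eqref{rec} and \eqref{mart} show that
$Z_n:=\sigma(d_n)-U(J_n,d_n)$ satisfies
\begin{equation}\label{Z}
Z_n=\Lambda^n(Z_0-M_n).
\end{equation}
Since $|M_{n+1}-M_n|\lesssim\log(2/\ell_n)+\log(2/\ell_{n+1})$, estimate
\eqref{short} yields
\begin{equation}\label{moment}
\EE|M_n|^2\lesssim n+\log^3(2/|J|).
\end{equation}

We shall also use the one-point martingale $M'_n:=u(I_n)-u(J)$, built on the
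atoms of $(J,0)$. Both $M'_n$ and $S_n$ satisfy \eqref{moment}. For
$|J|\geq\epsilon$, the increments of $M'_n$ and the differences $S_n-M_n'$ are
bounded in $L^4$ by a constant depending on $\epsilon$. The next lemma is also
proved in the appendix.

\begin{lemma}\label{variance}
There is a positive definite matrix $\Sigma_\alpha$ on $V$, continuous in
$\alpha$ and commuting with $\Lambda$, such that for $x$ uniform in $J$
$$\EE[S_n\otimes S_n]=n\Sigma_\alpha+o(n).$$
For each $\epsilon>0$, the error is uniform in $\alpha$ and in
$|J|\geq\epsilon$.
\end{lemma}

\subsection{Traps}

The martingale of a segment can fail to move, as it does for $d=0$. We show
that this is exceptional.

\begin{definition}
A segment $(J,d)$ is a \emph{trap} if $e\cdot F_d$ is affine on $J$ for some
unit vector $e\in V$. We denote by $K(\alpha,\ell)$ the set of all $d$ which
occur in traps of length at least $\ell$.
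\end{definition}

Let $\Delta(\alpha,J,d)$ be the minimum, over unit vectors $e$, of the uniform
distance on $J$ between $e\cdot F_d$ and its chord. This function is
continuous and vanishes exactly on traps. The piecewise affine interpolation
of $F_d$ at the endpoints of the atoms of order $s$ is within
$O(\beta^{-s/2})$ of $F_d$, and its difference with the chord is a primitive
of $M_s$. Therefore
\begin{equation}\label{chord}
\EE|e\cdot M_s|\geq\Delta(\alpha,J,d)-O(\beta^{-s/2})
\qquad\text{for every unit }e.
\end{equation}

\begin{lemma}\label{traps}
For all $\alpha$ and $\ell>0$, the set $K(\alpha,\ell)$ is a finite subset of
$\QQ(\beta)$.
\end{lemma}

\begin{proof}
Suppose it is infinite. Then there are distinct numbers $t_i\to t$, unit
vectors $e_i$ and a single interval $J$ on which every $e_i\cdot F_{t_i}$ is
affine. For each $i$ take a nontrivial linear relation
$\sum_{j=i}^{i+m}c_je_j=0$. Then $\sum_jc_je_j\cdot\Phi(x-t_j)$ is affine on
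$J$. In terms of divided differences, we can write
$$\sum_jc_je_j\cdot\chi(t_j)=\sum_{k=0}^mw_k\cdot\chi[t_i,\dots,t_{i+k}]
\qquad\text{for all }\chi:\RR\to V,$$
where the $w_k\in V$ are not all zero. Normalize so that $\max|w_k|=1$ and let
$i\to\infty$ along a subsequence. We obtain a nontrivial relation
$$\sum_{k=0}^m\frac{(-1)^k}{k!}\,w_k\cdot\Phi^{(k+2)}=0$$
between distributions on the interior of $J-t$. Let $w$ be the last nonzero
$w_k$. Integrating the relation shows that $w\cdot\Phi$ is $C^1$ there. On a
subinterval, $w\cdot M'_n$ is then bounded, so $\EE(w\cdot S_n)^2$ is bounded.
This contradicts lemma \ref{variance}.

If $(J,d)$ is a trap, then so is every $(J_n,d_n)$, by \eqref{selfsim}. For
each large $n$ one of these has length at least $\ell_*$, so
$\beta^nd\in K(\alpha,\ell_*)+\ZZ[\beta]$. As $K(\alpha,\ell_*)$ is finite,
$(\beta^n-\beta^{n'})d\in\ZZ[\beta]$ for some $n\neq n'$.
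\end{proof}

Since traps are algebraic, a point of $\DD$ cannot follow one for long.

\begin{lemma}\label{elliptic}
Let $\eta>0$, let $R$ be large in terms of $\eta$, and put
$t:=\lceil\log^2R\rceil$. Then, for every $\alpha$, every segment with
$d\in\DD$, $R/2\leq|\sigma(d)|\leq2R$ and $|J|\geq R^{-3}$ satisfies
$$\EE|e\cdot M_t|\geq R^{-\eta}\qquad\text{for every unit }e.$$
\end{lemma}

\begin{proof}
Choose $s$ with $\beta^{s/2}\ell_*\geq1$ and
$m\log4/(s\log\beta)\leq\eta/2$. By \eqref{short} there is $\ell'>0$ such
that $\PP(\min_{j\leq s}\ell_j<\ell')\leq1/4$ for segments of length at least
$\ell_*$. For such segments the Markov property gives
\begin{equation}\label{staylong}
\PP(\ell_j\geq\ell'\ \text{for all }j\leq n)\geq4^{-n/s-1}.
\end{equation}

By compactness we may assume that $\alpha$ lies in a small neighbourhood of a
fixed $\alpha_0$. In this proof, constants may depend on $\alpha_0$ and
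$\eta$. Let $K:=K(\alpha_0,\ell')$. Choose $\delta>0$ so that distinct points
of $K\cup(\beta K+\ZZ)$ are more than $(\beta+1)\delta$ apart. If $d_j$ and
$d_{j+1}$ are both within $\delta$ of $K$, then \eqref{rec} gives
$\dist(d_{j+1},K)=\beta\dist(d_j,K)$.

At time $n_0:=\lceil6\log R/\log\beta\rceil$ we have $\ell_{n_0}\geq\ell_*$
with probability at least $1/2$. Moreover $|\sigma(d_{n_0})|$ is comparable to
$R$. So $d_{n_0}\notin K$, and $\dist(d_{n_0},K)\gtrsim R^{-m}$ by
\eqref{liouville}. Hence the first time $\tau\geq n_0$ with
$\dist(d_\tau,K)\geq\delta$ is at most $n_0+m\log R/\log\beta+O(1)$. By
\eqref{staylong}, $\PP(\ell_\tau\geq\ell')\gtrsim R^{-\eta/2}$.

The segments with $|J|\geq\ell'$ and $\dist(d,K)\geq\delta$ form a compact
set. On it, $\Delta$ is bounded below for $\alpha$ near $\alpha_0$. By
\eqref{chord} there is a constant $s'$ with
$\EE|e\cdot(M_{\tau+s'}-M_\tau)|\gtrsim R^{-\eta/2}$. Since $|e\cdot M_n|$ is
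a submartingale and $\tau+s'\leq t$, the left side is at most
$2\,\EE|e\cdot M_t|$.
\end{proof}

\subsection{Diffusion}

We need two more tools, whose proofs are postponed to section \ref{tech}. The
first says that the digits of $x$ and $x-d$ are almost uncorrelated, except
when the real number $d$ lies in an exponentially small set.

\begin{lemma}\label{decorr}
For every small $\epsilon>0$ there are $c>0$ and $L_0$ with the following
property. For all $\alpha$ and $L\geq L_0$ there is a set $B$, made of at most
$e^{-cL}\beta^{2L}$ intervals of length at most $\beta^{-2L}$, such that every
segment with $|J|\geq\epsilon$ and $d\notin B$ satisfies
$$\EE[M_L\otimes M_L]=2L\Sigma_\alpha+O(\epsilon L).$$
\end{lemma}

The second says that a martingale which moves in all directions cannot spend
much time in a sparse set.

\begin{lemma}\label{abp}
Let $X_0=0,X_1,\dots,X_N$ be a martingale in $\RR^m$ with filtration
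$(\mathcal F_j)$, and let $\kappa,b>0$. For $j<N$, let $A_j$ be a
deterministic union of $n_j$ balls of radius $\kappa/14$. Let
$\mathcal E_j\in\mathcal F_j$ be an event on which $X_j\in A_j$ and
$$\EE\big[\,|e\cdot(X_{j+1}-X_j)|\ \big|\ \mathcal F_j\big]\geq\kappa
\qquad\text{for every unit }e.$$
Then, with $C_m$ depending only on $m$,
$$\sum_{j<N}\PP(\mathcal E_j)\leq b\,\EE|X_N|+C_m(\kappa b)^{-m}\sum_{j<N}n_j.$$
\end{lemma}

We can now prove the main estimate.

\begin{proposition}\label{diffusion}
For every $\epsilon>0$ there is $R_0$ with the following property. For every
$\alpha$ and every segment with $d\in\DD$, $R:=|\sigma(d)|\geq R_0$ and
$|J|\geq R^{-3}$, we have
$$\EE[M_N\otimes M_N]=2N\Sigma_\alpha+O(\epsilon N),\qquad
N:=\lfloor R^{1/2}\rfloor.$$
\end{proposition}

\begin{proof}
Here $o(\cdot)$ refers to $R\to\infty$ with $\epsilon$ fixed, and is uniform
in $\alpha$ and in the segment. Put
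$$L:=\Big\lfloor\frac{\log R}{10\log\beta}\Big\rfloor,\qquad
t:=\lceil\log^2R\rceil,\qquad r:=\sqrt N\log R,$$
and let $B$ be given by lemma \ref{decorr}. We first claim that
\begin{equation}\label{rare}
\sum_{n<N}\PP(d_n\in B)=o(N).
\end{equation}

By \eqref{liouville}, the points of $\DD$ in an interval of length
$\beta^{-2L}$ have images under $\sigma$ at mutual distance
$\gtrsim\beta^{2L/m}$, and $\beta^{2L/m}\leq r$. So a ball of radius $2r$
contains $O(\beta^{-2L}r^m)$ of these images. It therefore contains
$O(R^{-c'}r^m)$ points of $\sigma(\DD\cap B)$, where $c'=c'(\epsilon)>0$.

Put $\eta:=c'/(4m)$ and $\kappa:=R^{-\eta}$, and consider the events
$$\mathcal E_n:=\{d_n\in B,\ \ell_n\geq R^{-3},\ |M_n|\leq r\},\qquad n<N.$$
On $\mathcal E_n$, equation \eqref{Z} gives
$M_n=Z_0-\Lambda^{-n}\sigma(d_n)+O(\log R)$. Hence $M_n$ lies in a
deterministic union of $O(R^{-c'}(r\log R/\kappa)^m)$ balls of radius
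$\kappa/14$. Also $|\sigma(d_n)|=R+O(N)$, so lemma \ref{elliptic} applies to
the segment $(J_n,d_n)$. Apply lemma \ref{abp}, with $b:=\sqrt N/t^2$, to each
of the $t$ martingales $0,M_i,M_{i+t},M_{i+2t},\dots$, where $0\leq i<t$.
Adding up and using \eqref{moment},
$$\sum_{n<N}\PP(\mathcal E_n)\lesssim tb\sqrt N
+NR^{-c'}\Big(\frac{r\log R}{\kappa^2b}\Big)^m
\lesssim\frac Nt+NR^{-c'/2}(\log R)^{6m}=o(N).$$
For $t\leq n<N$, the events $\ell_n<R^{-3}$ and $|M_n|>r$ have probability
$o(1)$, by \eqref{short} and \eqref{moment}. This proves \eqref{rare}.

Now cut $[0,N]$ into consecutive blocks $[n,n+L]$ with $n\geq t$, and two end
pieces of length $O(t)$. By \eqref{rare} we can place the blocks so that the
average of $\PP(d_n\in B)$ over their starting times is $o(1)$. Martingale
increments are orthogonal, so $\EE[M_N\otimes M_N]$ is the sum of the
contributions of these pieces. The ends contribute $o(N)$.

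Call a block good if $\ell_n\geq\epsilon$ and $d_n\notin B$. The conditional
covariance of a good block is $2L\Sigma_\alpha+O(\epsilon L)$, by lemma
\ref{decorr} and because $\Sigma_\alpha$ commutes with $\Lambda$. That of any
block is $O(L+\log^3(2/\ell_n))$. By \eqref{short}, we have
$\EE\log^3(2/\ell_n)=O(1)$, and the average probability that a block is not
good is $O(\epsilon)+o(1)$. Summing over the blocks gives the result.
\end{proof}

\section{Application to generalised $\beta$-transformations}\label{appl}

\subsection{Escape in parameter space}

Let $\beta$ be a Salem number, and let $\omega$ be a parameter atom of order
$n$. On $\omega$, the gap $d_n\in\DD$ is constant, and $T^n_\alpha(1)$ is an
affine function of $\alpha$ with slope $(\beta^n-1)/(\beta-1)$. Denote its
closed range by $J(\omega)$. Then $(J(\omega),d_n)$ is a segment of length
$\ell(\omega)$.

Lemma \ref{complexity} allows $\alpha$ to vary, so the proof of lemma
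\ref{growth} also shows that there are $O(\beta^n)$ parameter atoms of order
$n$. Hence, if $\omega_n(\alpha)$ is the one containing $\alpha$,
\begin{equation}\label{parshort}
\Leb\{\alpha:\ \ell(\omega_n(\alpha))<\epsilon\}\lesssim\epsilon.
\end{equation}

Let $\alpha_\omega$ be the left endpoint of $\omega$. We put
$$R(\omega):=|\sigma(d_n)|,\qquad Z(\omega):=\sigma(d_n)-U(J(\omega),d_n),$$
where $U$ is computed for the parameter $\alpha_\omega$. Note that
$n\gtrsim R(\omega)$.

\begin{lemma}\label{freeze}
Suppose that $R:=R(\omega)$ is large and $\ell(\omega)\geq R^{-3}$, and put
$N:=\lfloor R^{1/2}\rfloor$. Choose $\alpha$ uniformly in $\omega$ and let
$\omega':=\omega_{n+N}(\alpha)$. Let $M$ be the martingale of
$(J(\omega),d_n)$ for the map $T_{\alpha_\omega}$, evaluated at
$x=T^n_\alpha(1)$. Then there is an event $\Omega$, with
$\PP(\Omega^c)\lesssim R^{-3}$, on which
$$\ell(\omega')\geq R(\omega')^{-3},\qquad |M_N|\lesssim N,\qquad
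Z(\omega')=\Lambda^N(Z(\omega)-M_N)+O(R^{-3}).$$
\end{lemma}

\begin{proof}
Fix two strings of $N$ digits. Consider the set of $x\in J(\omega)$ for which
they are the itineraries of $x$ and $x-d_n$, first under $T_{\alpha_\omega}$,
then under $T_\alpha$ with $\alpha=\alpha(x)$. In both cases the set is an
interval, defined by requiring the iterates of orders $j\leq N$ to lie in
$[0,1)$. These iterates are affine in $x$ with slope at least $\beta^j$, and
the two versions differ by $O(\beta^{j-n})$. So the endpoints of the two
intervals differ by $O(\beta^{-n})$.

Let $\Omega$ be the event that the two versions of the itineraries agree and
that $\ell_N\geq9R^{-3}$ for $T_{\alpha_\omega}$. There are $O(\beta^N)$ atoms
of order $N$, so \eqref{short} gives
$\PP(\Omega^c)\lesssim\beta^{N-n}R^3+R^{-3}\lesssim R^{-3}$. On $\Omega$ the
gaps of the two versions coincide, the endpoints of $J(\omega')$ and $J_N$
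differ by $O(\beta^{N-n})$, and $|\alpha_{\omega'}-\alpha_\omega|\lesssim
\beta^{-n}$. These errors are exponentially small in $R$, and
$R(\omega')\geq R/2$. The claims now follow from \eqref{mart}, \eqref{Z} and
the H\"older continuity of $\Phi$.
\end{proof}

\noindent\textbf{Proof of theorem \ref{second}.}
Fix a small $\epsilon$ and then a large $R_1$, both depending only on $\beta$.
Call a parameter atom \emph{admissible} if $R(\omega)\geq R_1$ and
$\ell(\omega)\geq R(\omega)^{-3}$. Taking $C\geq R_1$, we may assume that the
given atom, which we now call $\omega_0$, is admissible. Its length is then so
small that $\Sigma_\alpha=\Sigma+O(\epsilon)$ on its closure, where
$\Sigma:=\Sigma_{\alpha_{\omega_0}}$. The function
$$\varphi(z):=(z\cdot\Sigma^{-1}z)^{-1/2}$$
is $\Lambda$-invariant and comparable to $1/|z|$. Since $m\geq4$,
$$\operatorname{tr}(\Sigma\,D^2\varphi)=(3-m)\,\varphi^3\leq-\varphi^3 .$$
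Put $W(\omega):=\varphi(Z(\omega))$ if $\omega$ is admissible, and
$W(\omega):=w_0:=\inf_{|z|\leq2R_1}\varphi(z)$ otherwise. Then $W$ is bounded.

Let $\omega\subseteq\omega_0$ be admissible, and use the notation of lemma
\ref{freeze}. On $\Omega$ we have $W(\omega')\leq\varphi(Z(\omega'))$, because
an inadmissible $\omega'$ then has $|Z(\omega')|\leq2R_1$. Write
$Z:=Z(\omega)$, so that $|Z|=R+O(\log R)$. Taylor's formula gives
$$\EE\,W(\omega')\leq\EE\Big[\one_\Omega\Big(\varphi(Z)-D\varphi(Z)M_N
+\tfrac12D^2\varphi(Z)(M_N,M_N)+O\big(R^{-4}|M_N|^3\big)\Big)\Big]+O(R^{-3}).$$
The cubic term contributes $O(R^{-4}N^2)=O(R^{-3})$. Removing $\one_\Omega$
from the other terms also costs $O(R^{-3})$, by Cauchy--Schwarz and the bounds
$\|M_N\|_2\lesssim N^{1/2}$ and $\|M_N\|_4\lesssim N$. As $\EE M_N=0$,
proposition \ref{diffusion} yields
\begin{equation}\label{super}
\EE\,W(\omega')\leq W(\omega)-N\varphi(Z)^3+O(\epsilon NR^{-3})+O(R^{-3})
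\leq W(\omega)-cR^{-5/2},
\end{equation}
where $c>0$ depends only on $\beta$.

Starting from $\omega_0$, repeat the step $\omega\mapsto\omega'$ until an
inadmissible atom appears. By \eqref{super}, $W$ is a nonnegative
supermartingale along this sequence. So the probability of ever stopping is at
most $W(\omega_0)/w_0\lesssim R_1/R(\omega_0)$. Moreover, the sum of
$R(\omega)^{-5/2}$ over the admissible atoms of the sequence has finite
expectation. Hence $R(\omega)\to\infty$ almost surely when the sequence does
not stop. During one step $|\sigma(d_k)|$ changes by $O(R^{1/2})$, so
$|\sigma(d_k)|\to\infty$ as well. \qed

\subsection{Sliding the window}

It remains to show that the conjugates of the gap cannot be small for all
parameters at once.

\begin{proposition}\label{slide}
Let $\beta>1$ be an algebraic integer, let $\lambda\neq\beta$ be a conjugate,
and let $\sigma_\lambda:\ZZ[\beta]\to\CC$ be the corresponding embedding.
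\begin{itemize}
\item[(i)] If $|\lambda|>1$, then matching is not prevalent.
\item[(ii)] If $|\lambda|=1$, then
$\int_0^1|\sigma_\lambda(d_n(\alpha))|\,d\alpha$ does not tend to $0$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume that the conclusion fails. For $\gamma\in\RR$, consider the map
$$\tau_\gamma(v):=\beta v-k_\gamma(v),\qquad
k_\gamma(v):=\lfloor\beta v-\gamma\rfloor,$$
on the \emph{window} $[\gamma,\gamma+1)$. The translation $v=x+\gamma$
conjugates it to $T_\alpha$, with $\alpha=(\beta-1)\gamma\bmod1$, and the
digits differ by a constant. We keep the notation $\LL$ and $G_\zeta$ for its
operators. For a closed interval $I$ in the interior of the window, and for
$|\zeta|>1$ or $\zeta=\lambda$, put
$$H^\zeta_\gamma(I):=\int k_\gamma\,G_\zeta\one_I .$$

{\bf Step 1: $H^\lambda_\gamma(I)$ does not depend on $\gamma$.}
For $|\zeta|>1$, the quantity $H_\gamma^\zeta(I)$ is the limit of
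$$h_n(\gamma):=\int_I\sum_{j<n}\zeta^{-j-1}k_\gamma(\tau_\gamma^jv)\,dv .$$
This is a continuous, piecewise affine function of $\gamma$. To find its
derivative, discard the countably many $\gamma$ for which the orbit of an
endpoint of the window hits a discontinuity, and increase $\gamma$ by a small
$h$. The digits of $v$ change exactly when
$\tau_\gamma^jv\in[\gamma,\gamma+h)$ for some $1\leq j\leq n$. For a given
$j$, this happens on a subset of $I$ of measure $h\,\LL^j\one_I(\gamma^+)$,
and these subsets are disjoint. On such a subset the digit of index $j-1$
drops by one, and the later digits become those of $\gamma+1$ instead of those
of $\gamma$. Hence
$$h_n'(\gamma)=-\sum_{j=1}^n\zeta^{-j}\,\LL^j\one_I(\gamma^+)\,P_{n-j}(\zeta),
\qquad P_n(\zeta):=1-\sum_{i<n}\zeta^{-i-1}\big(a_i(1)-a_i(0)\big).$$
These derivatives are uniformly bounded, by lemma \ref{resolvent}. Letting
$n\to\infty$, we find that $H^\zeta_\gamma(I)$ is Lipschitz in $\gamma$, with
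derivative
\begin{equation}\label{deriv}
-P_\infty(\zeta)\,(G_\zeta\LL\one_I)(\gamma^+)\qquad\text{almost everywhere.}
\end{equation}

By \eqref{rec}, $P_n(\lambda)=\lambda^{-n}\sigma_\lambda(d_n)$. In case (i),
prevalence gives $P_\infty(\lambda)=0$ almost everywhere, and the claim
follows. In case (ii), take $\zeta=\lambda/r$ with $r\uparrow1$. Abel
summation gives $P_\infty(\zeta)=(1-r)\sum_nr^nP_n(\lambda)$, which tends to
$0$ in $L^1(d\alpha)$ by assumption. By \eqref{logbound},
$G_\zeta\to G_\lambda$ in norm, uniformly in $\alpha$. So \eqref{deriv} tends
to $0$ in $L^1$, and the claim follows again.

{\bf Step 2: the contradiction.}
The common value $H(I)$ extends to an additive function of the compact
intervals of $\RR$, and it depends continuously on their endpoints. If $k$ is
an integer, and $I$ and $\beta I-k$ lie in the interior of one window, then
$k_\gamma=k$ on $I$. The identity $\lambda G_\lambda=1+G_\lambda\LL$ then
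gives
\begin{equation}\label{funct}
\lambda H(I)=k|I|+\beta^{-1}H(\beta I-k).
\end{equation}

Suppose $k<(\beta-1)v<k+1$. Both $\beta v-k$ and $\beta v-k-1$ are at distance
less than $1$ from $v$. So, for small $I$ near $v$, equation \eqref{funct}
holds both for $k$ and for $k+1$. Subtracting, we get $H(I'+1)=H(I')+|I'|$ for
small $I'$ near $\beta v-k-1$. This point ranges over the intervals
$\big(\frac k{\beta-1}-1,\frac{k+1}{\beta-1}\big)$, which cover $\RR$. Hence
$H(I+1)=H(I)+|I|$ for all $I$. Now \eqref{funct} becomes
$H(\beta I)=\beta\lambda H(I)$, and this too extends to all $I$ by additivity
and continuity.

Together, the two identities give $H(I+\beta^n)=H(I)+\lambda^n|I|$, and so
$$H(I+d)=H(I)+\sigma_\lambda(d)\,|I|\qquad\forall d\in\ZZ[\beta].$$
Thus $\sigma_\lambda$ extends from the dense subgroup $\ZZ[\beta]$ to a
continuous additive map $\RR\to\CC$. Since $\sigma_\lambda(1)=1$, this forces
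$\lambda=\beta$, a contradiction.
\end{proof}

\noindent\textbf{Proof of theorem \ref{first}.}
Suppose that matching is prevalent. By theorem \ref{second}, no parameter atom
has $R(\omega)>C$ and $\ell(\omega)\geq R(\omega)^{-3}$. So \eqref{parshort}
gives
$$\Leb\{\alpha:\ |\sigma(d_n(\alpha))|\geq R\}\lesssim R^{-3}
\qquad\text{for all }R>C\text{ and }n\geq1.$$
The functions $\sigma(d_n)$ are therefore uniformly integrable. For almost
every $\alpha$ they are eventually zero, so they tend to $0$ in $L^1$. This
contradicts proposition \ref{slide}(ii). \qed

\medskip
\noindent\textbf{Proof of corollary \ref{classif}.}
By \eqref{rec}, the equation $d_n=0$ is a monic integer equation for $\beta$.
By proposition \ref{slide}(i), the other conjugates of $\beta$ lie in the
closed unit disk. So $\beta$ is a Pisot or a Salem number, and theorem
\ref{first} excludes Salem numbers of degree at least $6$. \qed

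\section{Martingale techniques}\label{tech}

\subsection{Decorrelation}

\noindent\textbf{Proof of lemma \ref{decorr}.}
By \eqref{mart} and lemma \ref{variance}, it is enough to show that
$$\int_JS_L(x)\otimes S_L(x-d)\,dx=O(\epsilon^2L)$$
for $d$ outside a set $B$ of the stated size. Shrink $J$ to an interval whose
endpoints are multiples of $\epsilon^2$. For large $L$ this changes the
integral by $O(\epsilon^2L)$, by Cauchy--Schwarz and the bound \eqref{moment}
for $S_L$. Only finitely many intervals and matrix entries remain, so we may
fix one of each. From now on, constants may depend on $\epsilon$.

Let $f$ be a real coordinate of $S_L\one_J$, let $g$ be one of
$S_L\one_{[0,1]}$, and put
$$C(d):=\int f(x)\,g(x-d)\,dx,\qquad d\in[-1,1].$$
With $w(\xi):=\min(|\xi|,|\xi|^{-1})$, we claim that
\begin{equation}\label{bands}
\int|\hat f(\xi)|^2\,w(h\xi)\,d\xi\lesssim1\qquad\text{for all }h>0,
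\end{equation}
and likewise for $g$.

Up to a function bounded in $L^2$, the function $f$ is the sum of the
increments $D_j$, $j<L$, of a coordinate of $M'$. These are bounded in $L^4$.
Each $D_j$ has mean zero on the atoms of order $j$, so its primitive has $L^2$
norm $O(\beta^{-j})$. It also has only $O(\beta^j)$ jumps, so H\"older's
inequality gives $\|D_j(\cdot+t)-D_j\|_2^2\lesssim(|t|\beta^j)^{1/2}$. These
two facts show that, for $A\geq1$, the integral of $|\hat D_j|^2$ outside the
range $\beta^j/A\leq|\xi|\leq A\beta^j$ is $O(A^{-1/2})$. Take
$A:=w(h\beta^j)^{-1/2}$. Inside that range $w(h\xi)\leq1/A$, and therefore
$$\int|\hat D_j(\xi)|^2\,w(h\xi)\,d\xi\lesssim w(h\beta^j)^{1/4}.$$
The square roots of these bounds have a bounded sum over $j$, which proves
\eqref{bands}.

Now consider the dyadic martingale of the function $C$ on $[-1,1]$. Its
initial value is $\frac12\int f\int g=O(1)$. Each increment is, up to sign,
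the integral of $C$ against an $L^1$-normalized Haar function of some scale
$h$, whose Fourier transform is $O(w(h\xi))$. By Plancherel, Cauchy--Schwarz
and \eqref{bands}, the increments are $O(1)$.

Stop at the first generation whose intervals have length at most
$\beta^{-2L}$; this takes $O(L)$ steps. The function $C$ has Lipschitz
constant at most $\|f\|_\infty\|g\|\lesssim L^2\beta^L$, so it oscillates by
$O(1)$ on each of these intervals. By Azuma's inequality, the proportion of
them on which $|C|$ exceeds $\epsilon^2L$ somewhere is exponentially small in
$L$. We put these intervals into $B$. \qed

\subsection{The maximum principle}

\noindent\textbf{Proof of lemma \ref{abp}.}
Let $Q:=\{p\in\RR^m:|p|\leq b\}$ and $A:=14/\kappa$. To a continuous convex
function $\psi$ on $Q$ we associate the convex function
$$\phi(z):=\max_{p\in Q}\,(p\cdot z-\psi(p)).$$
Call a centred random vector $X$ \emph{spread} if $\EE|e\cdot X|\geq\kappa$
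for every unit $e$.

\emph{Claim.} Given $\psi$ and a point $z_0$, there is a continuous convex
$\tilde\psi\geq\psi$, with $\int_Q(\tilde\psi-\psi)\lesssim A^m$, whose
associated function $\tilde\phi$ satisfies
$$\EE\,\phi(z+X)\geq\tilde\phi(z)+1
\qquad\text{whenever }|z-z_0|\leq1/A\text{ and }X\text{ is spread}.$$

Put $g(p):=\psi(p)-p\cdot z_0+\phi(z_0)$. This function is convex and
nonnegative, and it vanishes at some $p_0$.

{\bf Case 1: there is $p_1$ with $g(p_1)\leq2$ and $|p_1-p_0|>A$.}
Take $\tilde\psi:=\psi$. Let $p$ attain the maximum defining $\phi(z)$. One of
$p_0$ and $p_1$, call it $p'$, satisfies $|p'-p|\geq A/2$. We have
$$\phi(z+X)\geq\phi(z_0)-2+p'\cdot(z+X-z_0),\qquad
\phi(z)\leq\phi(z_0)+p\cdot(z-z_0).$$
Since $\phi(z+X)-\phi(z)-p\cdot X$ is also nonnegative, it is at least
$$\big((p'-p)\cdot X\big)_+-|p'-p|/A-2 .$$
The expectation of this is at least
$\frac A2\big(\frac\kappa2-\frac1A\big)-2=1$.

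{\bf Case 2: the set $\{g\leq2\}$ lies within distance $A$ of $p_0$.}
Take $\tilde\psi(p):=\max(\psi(p),\,p\cdot z_0-\phi(z_0)+2)$. It exceeds
$\psi$ by at most $2$, and only on that set. By convexity,
$\max(g(p),2)\geq1+|p-p_0|/A$ on $Q$. Therefore
\begin{align*}
\tilde\phi(z)&=\phi(z_0)+\max_{p\in Q}\big(p\cdot(z-z_0)-\max(g(p),2)\big)\\
&\leq\phi(z_0)+p_0\cdot(z-z_0)-1\leq\phi(z)-1 .
\end{align*}
Jensen's inequality completes the proof of the claim.

Start from $\psi_N:=0$, so that $\phi_N(z)=b|z|$. Obtain $\psi_j$ from
$\psi_{j+1}$ by applying the claim successively to the centres of the $n_j$
balls of $A_j$. Then $\phi_j\leq\phi_{j+1}$, and
$$\EE[\phi_{j+1}(X_{j+1})\mid\mathcal F_j]\geq\phi_j(X_j)+\one_{\mathcal E_j}.$$
Summing over $j$ gives
$\sum_j\PP(\mathcal E_j)\leq b\,\EE|X_N|-\phi_0(0)$. Finally,
$-\phi_0(0)=\min_Q\psi_0$ is at most the average of $\psi_0$ on $Q$, which is
$O\big((A/b)^m\sum_jn_j\big)$. \qed

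\section*{Appendix}

We use two classical facts, valid for all $\beta>1$ and $\alpha$. First,
$T_\alpha$ has a unique invariant probability density $\rho_\alpha$ (\cite{LY};
see also \cite{BCK}). Second, on functions of bounded variation, the spectrum
of $\LL$ on the unit circle consists of finitely many eigenvalues, all of them
roots of unity \cite{HK}.

\bigskip
\noindent{\bf (A) Uniform bounds for the resolvent}
\medskip

\noindent\textbf{Proof of lemma \ref{resolvent}.}
The function $\beta^n\LL^n\one_J$ is a sum of indicators of intervals, one for
each atom of $(J,0)$. So lemma \ref{growth} gives the first inequality for
$f=\one_J$. The general case follows from the coarea formula, by writing
$f\geq0$ as $\int_0^\infty\one_{\{f>t\}}\,dt$.

Since $\LL_\alpha f(x)=\LL_0f(x-\alpha\bmod1)$, we have
$\|(\LL_\alpha-\LL_{\alpha'})f\|_1\lesssim|\alpha-\alpha'|\,\|f\|$. The
uniform bound on $G_\lambda$ is now an instance of spectral stability
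\cite{KL}, and here is a direct proof. Suppose that $\|g_i\|=1$,
$\alpha_i\to\alpha$ and $\|(\lambda-\LL_{\alpha_i})g_i\|\to0$. The first
inequality, for a large fixed $n$, shows that $\|g_i\|_1$ stays bounded below.
By Helly's theorem, a subsequence converges in $L^1$ to some $g\neq0$ of
bounded variation with $\LL_\alpha g=\lambda g$. This is impossible.

The second bound in \eqref{logbound} follows from
$G_\lambda=\sum_{j<n}\lambda^{-j-1}\LL^j+\lambda^{-n}G_\lambda\LL^n$. Applying
it to the identity $G_{\lambda,\alpha}-G_{\lambda,\alpha'}=
G_{\lambda,\alpha}(\LL_\alpha-\LL_{\alpha'})G_{\lambda,\alpha'}$, with $n$ of
order $\log(2/|\alpha-\alpha'|)$, gives \eqref{holder}. \qed

\bigskip
\noindent{\bf (B) The variance is positive}
\medskip

\noindent\textbf{Proof of lemma \ref{variance}.}
For a unimodular conjugate $\lambda$, write
$S_n^\lambda:=\sum_{j<n}\lambda^{-j-1}a_j$. Put $f:=\one_J/|J|$ and
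$f_j:=\LL^jf$. For $j\leq j'$ we have
$\EE[a_ja_{j'}]=\int a\,\LL^{j'-j}(af_j)$. Summing geometric series, we get
for any two unimodular conjugates $\lambda$ and $\mu$
$$\EE[S^\lambda_nS^\mu_n]=\Gamma\Big(\sum_{j<n}(\lambda\mu)^{-j-1}f_j\Big)
-\mu^{-n}\!\int a\,G_\mu\LL^n(S_n^\lambda f)
-\lambda^{-n}\!\int a\,G_\lambda\LL^n(S_n^\mu f),$$
where
$$\Gamma(g):=\int a^2g+\int a\,(G_\lambda+G_\mu)\LL(ag).$$
The function $\LL^n(S^\lambda_nf)$ has $L^1$ norm $O(\sqrt n)$ and variation
$O(n)$, with constants depending on $\epsilon$. By \eqref{logbound}, the last
two terms are $O(\sqrt n\log n)$.

If $\lambda\mu\neq1$, the argument of $\Gamma$ has bounded variation uniformly
in $n$, since $G_{\lambda\mu}$ is bounded. If $\lambda\mu=1$, it is $n$ times
the Ces\`aro mean of the $f_j$. These means have uniformly bounded variation,
and any $L^1$ limit of them along $\alpha_i\to\alpha$, $n_i\to\infty$ is an
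invariant density of $T_\alpha$. So they converge to $\rho_\alpha$ uniformly
in $\alpha$ and $J$, and $\rho_\alpha$ is continuous in $L^1$. By lemma
\ref{resolvent}, $\Gamma(g)$ is jointly continuous in $\alpha$ and
$g\in L^1$, as long as $\|g\|$ stays bounded. This gives the asymptotic
formula, with a continuous matrix $\Sigma_\alpha$ which is scalar on each
factor $\CC$ of $V$.

Suppose that $\Sigma_\alpha$ vanishes on the factor corresponding to
$\lambda$, and let $\Phi^\lambda$ be that component of $\Phi$. Then
$\Phi^\lambda$ is affine on some interval. Otherwise, by compactness and the
argument for \eqref{chord}, that component of $M'$ would gain a definite
variance in a bounded number of steps from every interval of length at least
$\ell_*$. Its variance would then grow linearly.

By \eqref{selfsim}, $\Phi^\lambda$ is also affine on the images of this
interval under the branches of $T^n$. Since the Ces\`aro means converge to
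$\rho_\alpha$, one of these images, say $J$, has $\int_J\rho_\alpha>0$. Let
$v$ be the slope of $\Phi^\lambda$ on $J$. By \eqref{selfsim} again,
$S^\lambda_n=(1-\lambda^{-n})v$ almost everywhere on $J\cap T^{-n}J$. Applying
the Galois conjugation $\lambda\mapsto\beta$, we see that
$\sum_{j<n}\beta^{-j-1}a_j$ is constant there. So $T^n$ is given by a single
affine map on $J\cap T^{-n}J$, and this set has measure at most $\beta^{-n}$.
By Borel--Cantelli, almost every point of $J$ returns to $J$ only finitely
often. This contradicts Poincar\'e recurrence. \qed

\end{document}
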